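\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{Harmonic maps for maximal representations can be tangent to flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be a maximal representation of a closed surface group into $Sp(2n,\R)$, and let $f$ be an equivariant harmonic map to the symmetric space. The negative curvature conjecture, in the form stated by Q.~Li, predicts that $f$ is nowhere tangent to a flat, or equivalently that the Hitchin equation never decouples. We disprove this. In every large genus there is a Zariski dense counterexample in $Sp(4,\R)$, and for every even $n\geq4$ there is one in which $f$ is a minimal immersion. For all $n\geq2$ the pullback of the K\"ahler form can change sign. We also give polynomial differentials in the Hitchin section over the plane whose harmonic map is not contained in a flat but drops rank along a line. The conjecture for Hitchin representations of closed surfaces remains open.
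\end{abstract}
\maketitle

\section{Introduction}
This paper is about the tangent planes of equivariant harmonic maps into symmetric spaces of higher rank. Let $\Sigma$ be a closed Riemann surface of genus $g\geq2$ and $\rho$ a reductive representation of $\pi_1(\Sigma)$ into a semisimple group. Donaldson \cite{Don} and Corlette \cite{Cor} attach to $\rho$ an equivariant harmonic map $f$ from $\widetilde\Sigma$ to the symmetric space. It is encoded by a Higgs bundle $(E,\phi)$ with a metric solving the Hitchin equation $F^\nabla+[\phi,\phi^*]=0$ \cite{Hit87,Sim}. For a Fuchsian representation, Sampson \cite{Sam} and Schoen--Yau \cite{SY} proved that $f$ is a diffeomorphism onto $\mathbb H^2$. The two main generalizations of Fuchsian representations are the Hitchin representations \cite{Hit92} and the maximal representations \cite{BIW}, and one would like to know what survives of the Fuchsian picture.

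Dai and Li \cite{DL} made two conjectures about the minimal surfaces of Hitchin representations. The metric domination conjecture was proved by Li \cite{Li}, who obtained a sharp lower bound on the energy density of all the harmonic maps. The negative curvature conjecture says that these surfaces are nowhere tangent to a flat. In her survey, Li stated it for all harmonic maps and for both classes of representations.

\begin{conj}[{\cite[Conjecture 9.3]{LiSurvey}}]\label{conj}
If $(E,\phi)$ lies in the Hitchin section or corresponds to a maximal representation into $Sp(2n,\R)$, then the Hitchin equation never decouples: $[\phi,\phi^*]\neq0$ at every point of $\Sigma$.
\end{conj}

For $SL(2,\R)$ this is the theorem of Sampson and Schoen--Yau. Dai and Li proved it for the differentials $(0,\dots,0,q_n)$ and $(0,\dots,q_{n-1},0)$ in the Hitchin section \cite{DL}, and for minimal surfaces in the Gothen components of $Sp(4,\R)$ \cite{DL2}. Sagman and To\v si\'c \cite{ST} proved it for Coxeter cyclic Higgs bundles in the Hitchin section of every split simple group other than $E_7$ and $E_8$. In all these cases the harmonic metric is diagonal. We show that the conjecture is false in general.

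\begin{thm}\label{main}
There is $g_0$ with the following property. For every $g\geq g_0$ there are a closed Riemann surface $\Sigma$ of genus $g$, a Zariski dense maximal representation $\rho:\pi_1(\Sigma)\to Sp(4,\R)$ and a point $p\in\Sigma$ such that
$$[\phi,\phi^*](p)=0.$$
The harmonic map is an immersion near $p$, and its tangent plane at $p$ is the tangent plane of a flat.
\end{thm}

The harmonic map in Theorem \ref{main} is not conformal. Restricting to minimal surfaces does not save the conjecture.

\begin{thm}\label{minimal}
For every even $n\geq4$ and every $g\geq g_0$ there is a maximal representation of the genus $g$ surface group into $Sp(2n,\R)$ with an equivariant minimal immersion that is tangent to a flat at some point. For $n=4$ the representation can be chosen irreducible.
\end{thm}

Another natural extension of the theorem of Sampson and Schoen--Yau would be that $f$ is symplectic. Indeed, maximality says that the pullback of the K\"ahler form has the largest possible integral. This extension fails in every rank above one.

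\begin{cor}\label{kahler}
For every $n\geq2$ and every $g\geq g_0$ there is a maximal representation into $Sp(2n,\R)$ with an equivariant harmonic map along which the pullback of the K\"ahler form changes sign. For $n\geq4$ the map can be chosen to be a minimal immersion.
\end{cor}

The maximum principle arguments of \cite{DL,DL2,ST} work with diagonal metrics. Our examples are small non-diagonal perturbations of a sum of two Fuchsian Higgs bundles with large quadratic differentials, of size $t^2$. A reflection symmetry reduces the equation $[\phi,\phi^*](p)=0$ to the vanishing of one real number. For the Fuchsian sum this number is positive, of size at most about $e^{-3.9t}$. The perturbation is trivial to first order except at isolated points where the two differentials agree. Two such points near $p$ each produce an exponentially decaying solution of the linearized equation. At second order their product contributes a term of size about $\eps^2e^{-1.17t}$, where $\eps$ is the size of the perturbation, and we are free to choose its sign. This mechanism was suggested by the description of Hitchin's equation through solitons and their composites, due to Cecotti--Vafa \cite{CV} and Gaiotto--Moore--Neitzke \cite{GMN}. The proof does not use that theory.

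\begin{rem}
We do not settle Conjecture \ref{conj} for Hitchin representations of closed surfaces, which was the original setting of \cite{DL}. Nor do we produce a point of decoupling for $Sp(2n,\R)$ with $n$ odd.
\end{rem}

For the Hitchin section we prove a result over the plane. There constant differentials can give maps into a flat, so the natural analogue of the conjecture is that the equation decouples everywhere or nowhere. This is what a proof by the strong maximum principle would give, and it is false.

\begin{thm}\label{plane}
For every odd $n\geq3$ there are polynomial differentials $(q_2,\dots,q_n)$ on $\C$ with the following property. The Higgs bundle in the Hitchin section has a unique harmonic metric compatible with its symmetric pairing. The harmonic map $\C\to SL(n,\R)/SO(n)$ is not contained in a flat, but its differential has rank one at every point of the real axis.
\end{thm}

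\subsection*{Organization of the paper}
Section \ref{pre} sets up the Hitchin equation for maximal representations. In Section \ref{family} we construct a family of Higgs bundles and their harmonic metrics. Section \ref{proof} contains the proofs of Theorems \ref{main} and \ref{minimal} and Corollary \ref{kahler}. Theorem \ref{plane} is proved in Section \ref{hitchin}, and Section \ref{question} lists some questions.

\section{Preliminaries}\label{pre}
In a local coordinate $z=x+iy$ we write $\partial=\partial_z$, $\dbar=\partial_{\bar z}$, $\Delta=4\partial\dbar$ and $\{a,b\}=a_xb_y-a_yb_x$. For a matrix, a bar denotes entrywise conjugation and $\dagger$ the conjugate transpose.

\subsection{From Higgs bundles to maximal representations}
Let $K$ be the canonical bundle of $\Sigma$ and let $\beta$ be a symmetric $n\times n$ matrix of holomorphic quadratic differentials. We use the $Sp(2n,\R)$-Higgs bundles
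$$E=V\oplus V^*,\qquad V=K^{1/2}\otimes\C^n,\qquad \phi=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix},\qquad\gamma=I;$$
see \cite{Got,BGG}. A metric on $V^*$ is a positive Hermitian matrix $H$ such that $H|dz|$ does not depend on the coordinate. Give $V$ the dual metric. In any holomorphic frame the Hitchin equation is
\begin{equation}\label{hit}
\dbar(H^{-1}\partial H)=\cC,\qquad \cC:=\gamma\bar H\bar\gamma H-H^{-1}\bar\beta\bar H^{-1}\beta,
\end{equation}
and $[\phi,\phi^*]=(-\cC^T)\oplus\cC$. A solution gives a reductive representation $\rho$ into $Sp(2n,\R)$ and an equivariant harmonic map $f$. The Toledo invariant is $\deg V=n(g-1)$, so $\rho$ is maximal. We use four standard facts.

\begin{enumerate}
\item[(a)] The vectors $df(\partial_x)$ and $df(\partial_y)$ correspond to $\phi+\phi^*$ and $i(\phi-\phi^*)$. They commute, that is, they are tangent to a common flat, exactly where $\cC=0$.
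\item[(b)] The Hopf differential is a multiple of $\tr\beta$. Since $\phi$ has no zeros, $f$ is a minimal immersion if $\tr\beta=0$.
\item[(c)] The pullback of the K\"ahler form is a positive multiple of $\tr\cC\,dx\wedge dy$. Its integral is positive.
\item[(d)] The centralizer of $\rho$ in $M_{2n}(\C)$ is the algebra of holomorphic endomorphisms of $E$ commuting with $\phi$ \cite{Sim}. As $H^0(K^{-1})=0$, these are the $A\oplus A$ with $A$ a constant matrix commuting with $\beta$. So $\rho$ is irreducible if all such $A$ are scalar.
\end{enumerate}

\subsection{Symmetries of the Hitchin equation}
If $G$ is a holomorphic invertible matrix and $H$ solves \eqref{hit} for $(\gamma,\beta)$, then
\begin{equation}\label{gauge}
G^\dagger HG\quad\text{solves \eqref{hit} for}\quad (G^{-1}\gamma\,(G^T)^{-1},\ G^T\beta G).
\end{equation}
Also, \eqref{hit} does not change when $\beta$ is multiplied by a constant of modulus one.

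Let $n$ be even and let $J$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Suppose that $\Sigma$ has an antiholomorphic involution, locally $z\mapsto\bar z$. Call a matrix $M$ of differentials or densities \emph{symmetric under reflection} if
$$M(z)=J^T\,\overline{M(\bar z)}\,J.$$
If $\beta$ has this property and $H$ is a solution, then $J^T\overline{H(\bar z)}J$ is a solution, by conjugating \eqref{hit} and applying \eqref{gauge}. If $H$ is symmetric under reflection as well, then so is the Hermitian matrix $H\cC$.

A Hermitian matrix $M$ with $M=J^T\bar MJ$ is scalar when $n=2$. When $n=4$, its diagonal $2\times2$ blocks are scalar and its upper right block lies in a real vector space of dimension four.

\subsection{The Hitchin equation in an eigenframe}
Let $n=2$, and suppose that in some local frame $\gamma=\beta=\Lambda=\diag(\mu_1,\mu_2)$. With $H=e^u$, equation \eqref{hit} becomes
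\begin{equation}\label{eigen}
\dbar(e^{-u}\partial e^u)=\Lambda e^{\bar u}\bar\Lambda e^{u}-e^{-u}\bar\Lambda e^{-\bar u}\Lambda .
\end{equation}
Note that $u=0$ is a solution for every $\Lambda$. For a function $b=b_++ib_-$ with $b_\pm$ real, put $\hat b=\left(\begin{smallmatrix}0&b\\ \bar b&0\end{smallmatrix}\right)$. We expand \eqref{eigen} along
$$u=\eps\hat b+\eps^2\diag(\omega,\omega').$$

The linear part of the right side is $\Lambda\bar u\bar\Lambda+\bar\Lambda\bar u\Lambda+\Lambda\bar\Lambda u+u\Lambda\bar\Lambda$. It multiplies $u_{jj}$ by $4|\mu_j|^2$ and $b_\pm$ by $|\mu_1\pm\mu_2|^2$. So the equation at order $\eps$ is
\begin{equation}\label{first}
\partial\dbar b_\pm=|\mu_1\pm\mu_2|^2b_\pm.
\end{equation}

Since $\hat b^2$ is scalar, the quadratic part of the right side at $u=\hat b$ is $\Lambda\bar u\bar\Lambda u-u\bar\Lambda\bar u\Lambda$. Its $(1,1)$-entry is $\mu_1\bar\mu_2(\bar b^2-b^2)$, with real part $4\im(\mu_1\bar\mu_2)b_+b_-$. The quadratic part of the left side is $\frac12[\partial\dbar u,u]+\frac12[\partial u,\dbar u]$. The first commutator is anti-Hermitian, and the $(1,1)$-entry of the second is $|\partial b|^2-|\dbar b|^2=\{b_+,b_-\}$. Hence the real part of the $(1,1)$-entry at order $\eps^2$ is
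\begin{equation}\label{second}
\Delta\omega-16|\mu_1|^2\omega=Q(b_+,b_-):=16\im(\mu_1\bar\mu_2)\,b_+b_--2\{b_+,b_-\}.
\end{equation}
The source $Q$ is bilinear in $(b_+,b_-)$. In particular, it has no preferred sign.

\section{A family of maximal Higgs bundles}\label{family}
We first choose the surface and two quadratic differentials. We then define the off-diagonal perturbation and solve the Hitchin equation.

\subsection{Two quadratic differentials}
Let $\xi_0=e^{i\pi/4}$ and
$$\xi(z)=\xi_0\,\frac{1+iz}{1-iz},\qquad\text{so that}\qquad \overline{\xi(\bar z)}=1/\xi(z).$$
Our model is the pair of differentials $d\xi^2$ and $d(1/\xi)^2$. Since $\xi(\infty)=-\xi_0$, the set $B=\{z:|\xi-\xi_0|\leq1.99\}$ is a bounded round disc. Fix $R_0$ with $B\subset\{|z|<R_0\}$, and let $\Sigma$ be the hyperelliptic surface of genus $g$
$$Y^2=1-(z/R_0)^{2g+2},$$
with the involution $(z,Y)\mapsto(\bar z,\bar Y)$. We identify $\{|z|<R_0\}$ with the sheet on which $Y(0)=1$. For a polynomial $P$ of degree at most $2g-2$, define holomorphic quadratic differentials
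$$q_1=P(z)\,\frac{dz^2}{Y^2},\qquad q_2=\overline{P(\bar z)}\,\frac{dz^2}{Y^2}.$$
Take $P$ to be a Taylor polynomial of $\xi'(z)^2$ at the center of $B$, and then take $g$ large. In this way $q_1$ is as close as we wish to $d\xi^2$ on $B$. Let $Z_1$ be the function close to $\xi$ with $dZ_1^2=q_1$ and $Z_1(0)=\xi_0$. Put $Z_2(z)=\overline{Z_1(\bar z)}$ and $\lambda_j=Z_j'$. Then $q_j=\lambda_j^2dz^2$.

\begin{lem}\label{geometry}
If $q_1$ is close enough to $d\xi^2$ on $B$, there are real points $p,a_+,a_-$ and closed topological discs $\Omega_1,\Omega_2,U_+,U_-$ with the following properties, where $d_j=|Z_j-Z_j(p)|$.
\begin{enumerate}
\item $Z_j$ maps $\Omega_j$ biholomorphically onto the closed disc of radius $1.95$ about $Z_j(p)$.
\item $U_\pm$ lies in the interior of $\Omega_1\cap\Omega_2$. It has a holomorphic coordinate $\zeta_\pm$, centered at $a_\pm$ and real on the real axis, such that $U_\pm=\{|\zeta_\pm|^2\leq0.62\}$ and
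$$(\zeta_+^2)'=-(\lambda_1+\lambda_2),\qquad(\zeta_-^2)'=i(\lambda_1-\lambda_2).$$
Moreover $a_\mp\notin U_\pm$, $d_j(a_\pm)<1$, and $2(1.95-d_j)+|\zeta_\pm|^2>0.62$ on $U_\pm$.
\item $p\in U_+\cap U_-$ and $|\zeta_\pm(p)|^2<0.6$. The function $\Psi=|\zeta_+|^2+|\zeta_-|^2$ on $U_+\cap U_-$ attains its minimum $m$ at $p$, and $m<1.18$. Also $\im(\lambda_1\bar\lambda_2)(p)\neq0$.
\item The disc $D=\{d_1\leq0.6\}\subset\Omega_1$ lies in the interior of $\Omega_2$ and contains no zero of $q_1-q_2$. We have $d_2<d_1+1$ on $D$, and $|\zeta_\pm|^2+2d_1>0.58$ on $D\cap U_\pm$.
\end{enumerate}
\end{lem}
\begin{proof}
We first treat the model $Z_1=\xi$, $Z_2=1/\xi$. Let $p,a_+,a_-$ be the points $\xi=\xi_0,1,i$, and let
$$\zeta_+^2=2-\xi-\xi^{-1},\qquad \zeta_-^2=2+i(\xi-\xi^{-1}).$$
For $\xi=\varrho e^{i\alpha}$ we have
$$|\zeta_+|^2=\frac{|\xi-1|^2}{\varrho}=\varrho+\varrho^{-1}-2\cos\alpha,\qquad|\zeta_-|^2=\frac{|\xi-i|^2}{\varrho}=\varrho+\varrho^{-1}-2\sin\alpha.$$
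So $\Psi$ has a unique minimum $4-2\sqrt2=1.171\ldots$ at $p$, and this minimum is nondegenerate. Since $\lambda_1/\lambda_2=-\xi^2$ equals $-i$ at $p$, this gives (3). Part (1) is clear.

The map $\xi\mapsto1/\bar\xi$ exchanges $d_1$ and $d_2$, and $\xi\mapsto i\bar\xi$ exchanges the signs $\pm$. So it suffices to check the inequalities in (2) for $d_1$ on $U_+$. Put $\delta=|\xi-1|$. Then $|\zeta_+|^2\geq\delta^2/(1+\delta)$, so $\delta<1.16$ on $U_+$. As $|1-\xi_0|<0.77$, we get $d_1<\delta+0.77<1.93$ and
$$2(1.95-d_1)+|\zeta_+|^2>2(1.18-\delta)+\frac{\delta^2}{1+\delta}>0.66.$$
The last step holds because the middle expression decreases in $\delta$. Also $|\zeta_+(a_-)|^2=2$.

The zeros of $q_1-q_2$ are the points $\xi^4=1$, where $d_1>0.76$. On $D$ we have $\varrho\geq0.4$ and $d_2=d_1/\varrho\leq d_1+0.9$. Finally, write $\alpha=\pi/4+\alpha'$. Then $d_1\geq|\sin\alpha'|$ and $|\zeta_\pm|^2\geq2-\sqrt2-\sqrt2\,|\sin\alpha'|$. Hence $|\zeta_\pm|^2+2d_1\geq2-\sqrt2>0.585$, which gives (4).

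All of this takes place on compact subsets of the interior of $B$ and its reflection. The inequalities are strict, the zeros $a_\pm$ of $\lambda_1\pm\lambda_2$ are simple, and the minimum of $\Psi$ is nondegenerate. So the statements persist under a small perturbation. By the reflection symmetry, the perturbed points $p,a_\pm$ are real and $\zeta_\pm$ are real on the real axis.
\end{proof}

Fix $P$ and $g_0\geq4$ so that Lemma \ref{geometry} holds for all $g\geq g_0$, and fix such a $g$.

\subsection{The off-diagonal term}
Put $e_\pm=\im(1/\zeta_\pm)$. Away from $a_\pm$, this function vanishes on the real axis and has nonzero $y$-derivative there. Choose $\varsigma\in\{1,-1\}$ so that
\begin{equation}\label{sign}
\varsigma\,\im(\lambda_1\bar\lambda_2)\,\partial_ye_+\,\partial_ye_->0\quad\text{at }p.
\end{equation}
Choose square roots of $\lambda_j$ on $\Omega_j$ and let $\kappa=\lambda_1^{1/2}/\lambda_2^{1/2}$. Then $\kappa(a_+)=\pm i$ and $\kappa(a_-)=\pm1$. For real constants $c_\pm$, put
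$$F=\frac{c_+}{z-a_+}+\frac{c_-}{z-a_-},\qquad b^0=F\kappa-\overline{F/\kappa}.$$
Near $a_\pm$, the function $b^0$ is $2ic_\pm\zeta_\pm'(a_\pm)\kappa(a_\pm)\,e_\pm$ plus a smooth function. The coefficient is real at $a_+$ and imaginary at $a_-$. We can therefore fix nonzero $c_\pm$ such that
\begin{equation}\label{smooth}
b^0+e_+\ \text{ is smooth near }a_+,\qquad b^0+i\varsigma e_-\ \text{ is smooth near }a_-.
\end{equation}

The function $F$ is meromorphic on $\Sigma$. Its poles are the four points over $a_\pm$, and these are simple zeros of $q_1-q_2$. So $r=F(q_1-q_2)$ is a holomorphic quadratic differential, with $r(a_\pm)\neq0$. Our family is
\begin{equation}\label{beta}
\beta_\eps=\frac{t^2}{4}\begin{pmatrix}q_1&\eps r\\ \eps r&q_2\end{pmatrix},\qquad t>0,\quad\eps\in\R.
\end{equation}
It is symmetric under reflection, because $\overline{r(\bar z)}=-r(z)$. We set $\mu_j=t\lambda_j/2$.

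\subsection{Harmonic metrics}
From now on $t$ is large and all other data are fixed. We write $A\lesssim A'$ if $|A|\leq t^NA'$ for all large $t$, for some $N$ independent of $t$. Norms on $\Sigma$ are taken with respect to the hyperbolic metric.

For $\eps=0$ the equation has a diagonal solution $H_0=\diag(h_1,h_2)$, where
\begin{equation}\label{scalar}
\partial\dbar\log h_j=h_j^2-|\mu_j|^4h_j^{-2}.
\end{equation}
The next lemma is standard; compare \cite{Min}.

\begin{lem}\label{background}
The metric $H_0$ is symmetric under reflection, and $h_j^{\pm1}$ and their derivatives are $\lesssim1$. The function $w_j=\log(h_j/|\mu_j|)$ is positive. On compact subsets of the interior of $\Omega_j$, it and its derivatives are $\lesssim e^{-2t(1.95-d_j)}$.
\end{lem}
\begin{proof}
Let $h_*$ solve $\partial\dbar\log h_*=h_*^2$. For a large constant $C$, the densities $h_*$ and $Cth_*$ are a subsolution and a supersolution of \eqref{scalar}. So the solution, which is unique, lies between them. Elliptic estimates bound its derivatives, and uniqueness gives the symmetry.

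Away from the zeros of $q_j$ we have $\partial\dbar w_j=2|\mu_j|^2\sinh2w_j$, and $w_j\to+\infty$ at these zeros. So $w_j>0$ by the maximum principle. On $\Omega_j$ the function $w_j$ is bounded independently of $t$, and $\Delta w_j\geq4t^2w_j$ in the coordinate $Z_j$. Hence $w_j\leq C'I_0(2td_j)/I_0(3.9t)$, where $I_0$ is the modified Bessel function. Interior estimates on discs of radius $1/t$ give the bounds on derivatives.
\end{proof}

On $\Omega_1\cap\Omega_2$ put $S=\diag(\mu_1^{1/2},\mu_2^{1/2})$ and $H^\flat=S^\dagger S$. By \eqref{gauge}, the metric $S^\dagger e^uS$ solves the Hitchin equation for $\beta_0$ exactly when $u$ solves \eqref{eigen}. The metrics $H^\flat$ and $H_0$ correspond to $u=0$ and $u=\diag(w_1,w_2)$.

Globally, write $H=H_0^{1/2}(I+U)H_0^{1/2}$ with $U$ a Hermitian matrix of functions. The Hitchin equation for $\beta_\eps$ is the vanishing of the Hermitian matrix
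$$\mathcal F(U,\eps)=h_*^{-2}\,H_0^{-1/2}H\big(\dbar(H^{-1}\partial H)-\cC\big)H_0^{-1/2}.$$
Let $L$ be the derivative of $\mathcal F$ in $U$ at $(0,0)$.

\begin{lem}\label{solve}
For each $k$, the operator $L:W^{k+2,2}\to W^{k,2}$ has an inverse of norm $\lesssim1$. There is $N_0$ such that, for $|\eps|<t^{-N_0}$, the Hitchin equation for $\beta_\eps$ has a solution $H_\eps$ with the following properties.
\begin{enumerate}
\item The corresponding $U_\eps$ extends to a holomorphic function on the complex disc $|\eps|<t^{-N_0}$, with values in the unit ball of $W^{6,2}$, and $U_0=0$.
\item $H_\eps$ is symmetric under reflection, and $H_{-\eps}$ is the conjugate of $H_\eps$ by $\diag(1,-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
The endomorphism $s=H_0^{-1/2}UH_0^{1/2}$ of $V^*$ is self-adjoint. Put $\tilde s=(-s^T)\oplus s$. The variations of $H^{-1}\partial H$ and $\phi^*$ are $\partial_{H_0}s$ and $[\phi^*,\tilde s]$. So $L$ is symmetric, and
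\begin{equation}\label{bochner}
-\int_\Sigma\tr(U\,LU)\,h_*^2\,dx\,dy=\int_\Sigma\Big(|\dbar s|^2+\tfrac12|[\phi,\tilde s]|^2\Big)dx\,dy.
\end{equation}
For the metric $H^\flat$, the second term on the right is a quadratic form with eigenvalues $4|\mu_j|^2$ and $|\mu_1\pm\mu_2|^2$. On $D$ these are at least $ct^2$ for a constant $c>0$, and $H_0$ is exponentially close to $H^\flat$. So the second term is at least $|U|^2$ on $D$.

Since $s$ is self-adjoint, Kato's inequality bounds $\big|d|U|\big|$ by a constant times $|\dbar s|$. The Poincar\'e inequality now gives $\|U\|_{L^2}\leq C\|LU\|_{L^2}$ with $C$ independent of $t$. The principal part of $L$ is $h_*^{-2}\partial\dbar$, and its other coefficients and their derivatives are $\lesssim1$. The first claim follows from elliptic estimates.

After replacing $\bar H$ by $H^T$, the map $\mathcal F$ is holomorphic from a fixed ball in $W^{6,2}\times\C$ to $W^{4,2}$, and it is $\lesssim1$ there. Thus $U\mapsto U-L^{-1}\mathcal F(U,\eps)$ is a contraction of a ball of radius $t^{-N_1}$ when $|\eps|<t^{-N_0}$, for suitable $N_1$ and $N_0$. Its fixed point is holomorphic in $\eps$ and Hermitian for real $\eps$. Uniqueness of the fixed point gives (2).
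\end{proof}

We now pass to an eigenframe over $D$, where $F$ is holomorphic. Put
$$G_\eps=\exp\Big(\tfrac12\arctan(2\eps F)\,J\Big),\qquad
\Lambda_\eps^2=\frac{\mu_1^2+\mu_2^2}{2}\,I+\frac{\mu_1^2-\mu_2^2}{2}\sqrt{1+4\eps^2F^2}\,\diag(1,-1).$$
Then $G_\eps^TG_\eps=I$ and $\beta_\eps=G_\eps^T\Lambda_\eps^2G_\eps$. Let $\Lambda_\eps$ and $S_\eps=\Lambda_\eps^{1/2}$ be the roots that extend $\diag(\mu_1,\mu_2)$ and $S$. They are even in $\eps$. Define $u_\eps$ by
\begin{equation}\label{defu}
H_\eps=(S_\eps G_\eps)^\dagger\,e^{u_\eps}\,(S_\eps G_\eps).
\end{equation}
Then $u_\eps$ solves \eqref{eigen} with $\Lambda=\Lambda_\eps$. After increasing $N_0$, it is holomorphic in $\eps$ and $\lesssim1$ in $C^4(D)$ for $|\eps|<t^{-N_0}$. By Lemma \ref{solve}(2), its diagonal part is even in $\eps$ and its off-diagonal part is odd. So
\begin{equation}\label{taylor}
u_\eps=\diag(w_1,w_2)+\eps\,\hat b+\eps^2\diag(\omega,\omega')+\cdots,
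\end{equation}
and by Cauchy's estimates all coefficients are $\lesssim1$ in $C^4(D)$.

At the real point $p$, the matrix $H_\eps$ is scalar, $G_\eps$ is real, and the two entries of $\Lambda_\eps$ have the same modulus. Hence $u_\eps(p)=\theta(\eps)I$ for a real number $\theta(\eps)$, and
\begin{equation}\label{theta}
\cC(p)=2|\det\Lambda_\eps(p)|\,\sinh(2\theta(\eps))\,I,\qquad
\theta(\eps)-w_1(p)-\eps^2\omega(p)\lesssim\eps^4.
\end{equation}
The estimate holds for $|\eps|\leq\frac12t^{-N_0}$. Our task is to show that $\theta$ has a zero.

\section{Proof of main theorem}\label{proof}
We compute the coefficients $b$ and $\omega(p)$ of \eqref{taylor} in turn. On $U_\pm\setminus\{a_\pm\}$ define
$$v_\pm=e_\pm\,e^{-t|\zeta_\pm|^2}.$$
Since $\partial_\zeta\partial_{\bar\zeta}(\zeta^{-1}e^{-t|\zeta|^2})=t^2|\zeta|^2\,\zeta^{-1}e^{-t|\zeta|^2}$ and $t|\zeta_\pm\zeta_\pm'|=|\mu_1\pm\mu_2|$, the functions $v_\pm$ solve \eqref{first}. Fix cutoff functions $\chi_\pm$, supported in the interior of $U_\pm$ and equal to $1$ where $|\zeta_\pm|^2\leq0.61$. Put
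$$v=\chi_+v_++i\varsigma\chi_-v_-.$$

\begin{lem}\label{firstorder}
We have $\|b-v\|_{C^1(D)}\lesssim e^{-0.61t}$.
\end{lem}
\begin{proof}
A dot denotes the derivative in $\eps$ at $0$. By the \emph{linearized equation at $H$} we mean the equation for $\dot H$ obtained by differentiating \eqref{hit} at $(H,\beta_0)$ in the direction $(\dot H,\dot\beta)$. We build an approximate solution of it at $H_0$.

Step 1: Two exact solutions. Away from the poles of $F$ we have $\dot\beta=(FJ)^T\beta_0+\beta_0(FJ)$, and $FJ$ is antisymmetric. By \eqref{gauge}, for any local solution $H$ for $\beta_0$, the matrix
$$\cA(H)=(FJ)^\dagger H+H(FJ)$$
solves the linearized equation at $H$. A direct computation gives $\cA(H^\flat)=S^\dagger\hat b^0S$.

By \eqref{first}, the matrix $\cA(H^\flat)+S^\dagger\hat vS$ solves the linearized equation at $H^\flat$ on a punctured neighborhood of $a_\pm$. It is smooth across $a_\pm$, with derivatives $\lesssim1$. This follows from \eqref{smooth} and the smoothness of $(e^{-t|\zeta|^2}-1)/\zeta$. So it solves the equation at $a_\pm$ too.

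Step 2: Gluing. Fix a cutoff $\chi_0$ equal to $1$ near $a_\pm$. We take its support in two small discs that miss $D$ and on which $d_j<1$, $\chi_\pm=1$ and $\chi_\mp=0$. Define
$$\dot H^{\rm app}=\cA\big(H_0+\chi_0(H^\flat-H_0)\big)+S^\dagger\hat vS.$$
Here the two compactly supported terms are copied to the other sheet by the hyperelliptic involution, which preserves $\beta_\eps$, $F$ and $H_0$. By Step 1, $\dot H^{\rm app}$ is smooth on $\Sigma$.

We claim that it solves the linearized equation at $H_0$ up to an error that is $\lesssim e^{-0.61t}$ in $C^2$. On the support of $\chi_0$, Lemma \ref{background} gives $H_0-H^\flat\lesssim e^{-1.9t}$ with all derivatives, so the claim follows from Step 1. Elsewhere $\cA(H_0)$ is an exact solution, and $S^\dagger\hat vS$ produces two errors. Derivatives of $\chi_\pm$ are supported where $|\zeta_\pm|^2\geq0.61$, so they contribute $\lesssim e^{-0.61t}$. The difference between the operators at $H_0$ and $H^\flat$ contributes
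\begin{equation}\label{wv}
\lesssim\sum_je^{-2t(1.95-d_j)}e^{-t|\zeta_\pm|^2}\leq2e^{-0.62t}
\end{equation}
on $U_\pm$, by Lemma \ref{geometry}(2). This proves the claim. By Lemma \ref{solve}, $\dot H-\dot H^{\rm app}\lesssim e^{-0.61t}$ in $W^{4,2}$, and hence in $C^1$.

Step 3: Comparison on $D$. Differentiating \eqref{defu} gives
$$\dot H=\cA(H_0)+\nu\,S^\dagger\hat bS,\qquad \nu=\int_0^1e^{\tau w_1+(1-\tau)w_2}\,d\tau.$$
On $D$ we also have $\dot H^{\rm app}=\cA(H_0)+S^\dagger\hat vS$. So $\nu b-v\lesssim e^{-0.61t}$ in $C^1(D)$. Finally $\nu\geq1$, and $(\nu-1)v\lesssim e^{-0.62t}$ in $C^1(D)$ by \eqref{wv}.
\end{proof}

\begin{lem}\label{secondorder}
As $t\to\infty$, the quantity $t^2e^{mt}\,\omega(p)$ converges to a negative number.
\end{lem}
\begin{proof}
Step 1: An integral formula. Insert \eqref{taylor} into \eqref{eigen}, and take the real part of the $(1,1)$-entry at order $\eps^2$. If $w_1$ and $w_2$ vanished, the result would be \eqref{second}. The $\eps^2$-term of $\Lambda_\eps$ would not contribute, because $u=0$ is a solution for every $\Lambda$. Each remaining term contains a factor $w_j$ or a derivative of $w_j$. Thus on $D$
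$$\Delta\omega-4t^2|\lambda_1|^2\omega=Q(b_+,b_-)+\mathcal E,\qquad \mathcal E\lesssim\sum_je^{-2t(1.95-d_j)}.$$
In the coordinate $Z=Z_1-Z_1(p)$, the operator on the left becomes $\Delta-4t^2$. Its fundamental solution is $-\frac1{2\pi}K_0(2t|Z|)$, where the Bessel function $K_0$ is positive and $K_0(x)\leq C(1+|\log x|)e^{-x}$. On $\partial D$ we have $|Z|=0.6$, and $\omega\lesssim1$ in $C^1$. So Green's formula gives
$$\omega(p)+\frac1{2\pi}\int_DK_0(2td_1)\big(Q(b_+,b_-)+\mathcal E\big)\,dx\,dy\lesssim e^{-1.2t}.$$

Step 2: The error terms. Since $d_2<d_1+1$, the contribution of $\mathcal E$ is $\lesssim e^{-1.9t}$. Let $Q_0=Q(\chi_+v_+,\varsigma\chi_-v_-)$. By Lemma \ref{firstorder} and bilinearity,
$$Q(b_+,b_-)-Q_0\lesssim e^{-1.22t}+e^{-0.61t}\sum_\pm\mathbf 1_{U_\pm}e^{-t|\zeta_\pm|^2}.$$
On $D\cap U_\pm$ we have $|\zeta_\pm|^2+2d_1>0.58$. Therefore
\begin{equation}\label{green}
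\omega(p)+\frac1{2\pi}\int_DK_0(2td_1)\,Q_0\,dx\,dy\lesssim e^{-1.19t}.
\end{equation}
As $m<1.18$, the right side is negligible compared with $t^{-2}e^{-mt}$.

Step 3: The main term. The function $Q_0$ is supported in $U_+\cap U_-$, where $\Psi\geq m$. The functions $\chi_\pm e_\pm$ are smooth on $D$ and vanish at $p$. Hence
\begin{equation}\label{dominate}
|Q_0|\leq C(1+t|Z|)^2e^{-mt}\quad\text{on }D,
\end{equation}
with $C$ independent of $t$. Write $\psi_\pm=|\zeta_\pm|^2$. Near $p$ the cutoffs equal $1$, and
\begin{align*}
\varsigma e^{t\Psi}Q_0={}&4t^2\im(\lambda_1\bar\lambda_2)\,e_+e_--2\{e_+,e_-\}\\
&+2te_+\{\psi_+,e_-\}+2te_-\{e_+,\psi_-\}-2t^2e_+e_-\{\psi_+,\psi_-\}.
\end{align*}
At $p$ we have $\{e_+,e_-\}=0$, because both functions vanish on the real axis. We also have $\{\psi_+,\psi_-\}=0$ there, because $d\Psi(p)=0$.

Put $Z=\eta/t$, and let $t\to\infty$ with $\eta$ fixed. Then $t(\Psi-m)\to0$ and $te_\pm\to\partial_ye_\pm(p)\,\ell(\eta)$, where $\ell(\eta)=\im(\eta/\lambda_1(p))$. So
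$$e^{mt}Q_0\longrightarrow k_2\,\ell(\eta)^2+k_1\,\ell(\eta),\qquad k_2=4\varsigma\im(\lambda_1\bar\lambda_2)\,\partial_ye_+\,\partial_ye_-\big|_p,$$
for some constant $k_1$. By \eqref{sign}, $k_2>0$. The bound \eqref{dominate} allows us to use dominated convergence in \eqref{green}. The term $k_1\ell$ is odd and integrates to zero. We obtain
$$t^2e^{mt}\omega(p)\longrightarrow-\frac{k_2}{2\pi|\lambda_1(p)|^2}\int_\C K_0(2|\eta|)\,\ell(\eta)^2\,dA(\eta)<0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{background}, $\theta(0)=w_1(p)$ is positive and $\lesssim e^{-3.9t}$. The value $\eps=e^{-t}$ lies in the range of \eqref{theta} for large $t$. By Lemma \ref{secondorder}, there are $c>0$ and $N$ with
$$\theta(e^{-t})\leq t^Ne^{-3.9t}-c\,t^{-2}e^{-(2+m)t}+t^Ne^{-4t}.$$
Since $2+m<3.18$, we can fix $t$ so large that
\begin{equation}\label{change}
\theta(0)>0>\theta(e^{-t}).
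\end{equation}
Then $\theta(\eps)=0$ for some $\eps\in(0,e^{-t})$, and $\cC(p)=0$ by \eqref{theta}.

At $p$, in the eigenframe, we have $H=I$ and $\gamma=\beta=\Lambda_\eps$. The entries of $\Lambda_\eps(p)$ are linearly independent over $\R$, by Lemma \ref{geometry}(3) and the smallness of $\eps$. So $df$ has rank two at $p$. By (a), its image is the tangent plane of a flat.

It remains to prove Zariski density, which we do for every $\eps\in(0,e^{-t}]$. A maximal representation into $Sp(4,\R)$ that is not Zariski dense takes values in the normalizer of an irreducible $SL(2,\R)$, a diagonal $SL(2,\R)$, or $SL(2,\R)\times SL(2,\R)$; see \cite{BIW} and \cite[\S4]{BGG}. In each case it has a harmonic map into a totally geodesic $\mathbb H^2$ or $\mathbb H^2\times\mathbb H^2$. The eigenvalues of $\phi^2$ are then constant multiples of the Hopf differentials of the factors. So the discriminant of $\beta$ is locally the square of a holomorphic function. But the discriminant of $\beta_\eps$ is a constant multiple of
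$$(q_1-q_2+2i\eps r)(q_1-q_2-2i\eps r).$$
This has two distinct simple zeros near $a_+$, so it is not locally a square.
\end{proof}

In the next two proofs, $t$ is fixed as in \eqref{change}.

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $n=2k$ with $k\geq2$, and let $\theta(\eps)=0$. The matrix $\bigoplus_{j=1}^ke^{2\pi ij/k}\beta_\eps$ has trace zero, and $H_\eps\oplus\dots\oplus H_\eps$ solves its Hitchin equation. The harmonic map is a minimal immersion by (b), and $\cC(p)=0$.

We now make the example irreducible when $n=4$. The quadratic differentials with $\overline{\varphi(\bar z)}=\varphi(z)$ form a real vector space of dimension $3g-3\geq8$. Choose a $5$-dimensional subspace $\mathcal R$ that meets the complex span of $q_1,q_2,r$ only in $0$. For $\eps_1,\eps_2\in[0,e^{-t}]$ and $\varphi\in\mathcal R$, let
$$\beta=\begin{pmatrix}\beta_{\eps_1}&\varphi I\\ \varphi I&-\beta_{\eps_2}\end{pmatrix}.$$
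This matrix has trace zero and is symmetric under reflection.

Step 1: Solving the equation. For $\varphi=0$ we have the solution $H_{\eps_1}\oplus H_{\eps_2}$. The identity \eqref{bochner} holds at any solution. It shows that an element of the kernel of the linearization is a constant antisymmetric matrix commuting with $\beta$. At a point of $D$ where $q_1\neq\pm q_2$, the four eigenvalues of $\beta$ are distinct, since the $\eps_j$ are small. A matrix commuting with $\beta$ there is a polynomial in $\beta$, hence symmetric. So the kernel is zero.

By the implicit function theorem, for small $\varphi$ there is a locally unique solution $H$, continuous in $(\eps_1,\eps_2,\varphi)$. It is symmetric under reflection. Changing the sign of $\varphi$ conjugates it by $I\oplus(-I)$. Thus
$$H\cC(p)=\begin{pmatrix}x_1I&X\\X^\dagger&x_2I\end{pmatrix},\qquad x_j\in\R,\quad X\in\R^4,$$
where $x_j$ is even in $\varphi$ and $X$ is odd.

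Step 2: Finding a zero. Restrict $\varphi$ to a small sphere $S^4\subset\mathcal R$. By \eqref{change}, $x_j>0$ where $\eps_j=0$ and $x_j<0$ where $\eps_j=e^{-t}$. The map $(x_1,x_2,X)$ defines a section of a rank six vector bundle over $[0,e^{-t}]^2\times\R\mathbb P^4$. Compare it with the section
$$\big(\tfrac12e^{-t}-\eps_1,\ \tfrac12e^{-t}-\eps_2,\ \pi(\varphi)\big),$$
where $\pi:\mathcal R\to\R^4$ is linear and onto. The linear homotopy between the two has no zeros on the boundary, and the second section has exactly one zero, which is transverse. The number of zeros modulo two is invariant under such homotopies. So the first section has a zero. There $\cC(p)=0$, $\varphi\neq0$ and $\eps_1>0$.

Step 3: Irreducibility. Let $A$ be a constant matrix commuting with $\beta$. As $\varphi$ is not in the span of $q_1,q_2,r$, the matrix $A$ commutes separately with $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$ and with $\beta_{\eps_1}\oplus(-\beta_{\eps_2})$. The latter has distinct eigenvalues at some point, so $A=A_1\oplus A_1$ with $A_1$ commuting with $\beta_{\eps_1}$. The representation of $\beta_{\eps_1}$ is Zariski dense, so $A_1$ is scalar by (d). Applying (d) again finishes the proof.
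\end{proof}

\begin{proof}[Proof of Corollary \ref{kahler}]
Take $\eps=e^{-t}$. Then $\tr\cC(p)<0$ by \eqref{theta} and \eqref{change}, which proves the case $n=2$ by (c). For $n>2$, add to $\beta_\eps$ the diagonal entries
$$T^2e^{2\pi ij/(n-2)}q_1-\frac{\tr\beta_\eps}{n-2},\qquad j=1,\dots,n-2.$$
If $n\geq4$, the resulting matrix has trace zero. An entry $\mu^2$ adds $2|\mu|^2\sinh2w$ to $\tr\cC$, where $w$ is as in Lemma \ref{background}. The proof of that lemma, on a small fixed disc about $p$, shows that $w(p)$ decays exponentially as $T\to\infty$. So $\tr\cC(p)$ remains negative for large $T$.
\end{proof}

\section{The Hitchin section over the plane}\label{hitchin}
Over $\C$, a Higgs bundle in the Hitchin section is the trivial bundle of rank $n$ with a Higgs field $\Phi_q(z)\,dz$. In the normalization of \cite[\S3.1]{Li}, the matrix $\Phi_q$ has ones on the subdiagonal and zeros below it, and it is self-adjoint for the antidiagonal pairing $\langle\cdot,\cdot\rangle$. Its first basis vector $e_1$ therefore satisfies
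\begin{equation}\label{resolvent}
\langle e_1,(\lambda-\Phi_q)^{-1}e_1\rangle=1/\det(\lambda-\Phi_q).
\end{equation}
Every monic polynomial in $\lambda$ of degree $n$, with coefficients in $\C[z]$ and no $\lambda^{n-1}$ term, is the characteristic polynomial of $\Phi_q$ for some polynomial $q$.

We use a special case of a theorem of Li and Mochizuki \cite[Theorem 1.9]{LM}. Let $\Phi(z)$ be a symmetric polynomial matrix whose eigenvalues satisfy $|\lambda_i-\lambda_j|\geq c/|z|$ for $i\neq j$ and large $z$, with $c>0$. Then $\Phi\,dz$ has exactly one harmonic metric $h$ compatible with the standard pairing, that is, with $\bar hh=I$.

\begin{proof}[Proof of Theorem \ref{plane}]
Let $n=2k+1$. Choose distinct real numbers $\alpha_1,\dots,\alpha_k$, and put $A=\diag(\alpha_j)$ and $\Pi(\lambda)=\prod_j(\lambda-\alpha_j)$. With $\mathbf 1=(1,\dots,1)^T$, define
$$M(z)=\begin{pmatrix}z&\mathbf 1^T\\ \mathbf 1&A\end{pmatrix},\qquad\Phi=M(z)\oplus A.$$
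Then
$$\det(\lambda-\Phi)=\Pi(\lambda)^2\Big(\lambda-z-\sum_j\frac1{\lambda-\alpha_j}\Big).$$
Let $v_j=1/\Pi'(\alpha_j)$, so that $\sum_jv_j/(\lambda-\alpha_j)=1/\Pi(\lambda)$. Put $e=(0,v,iv)$. Block inversion gives
$$e^T(\lambda-\Phi)^{-1}e=\frac{\big(\sum_jv_j/(\lambda-\alpha_j)\big)^2}{\lambda-z-\sum_j1/(\lambda-\alpha_j)}=\frac1{\det(\lambda-\Phi)}.$$
This identity persists when we replace $\Phi$ by its trace-free part, which we now do.

Choose $q$ so that $\Phi_q$ and $\Phi$ have the same characteristic polynomial. By \eqref{resolvent}, the families $(\Phi_q^je_1)$ and $(\Phi^je)$, for $0\leq j<n$, have the same Gram matrix. It is antitriangular with ones on the antidiagonal, so both families are frames. Matching them identifies the two Higgs bundles together with their pairings.

Up to a common shift, the eigenvalues of $\Phi$ for large $z$ are $\alpha_j$, $\alpha_j-z^{-1}+O(z^{-2})$ and $z+O(z^{-1})$. So there is a unique compatible harmonic metric $h$. As $\Phi$ has real coefficients, uniqueness gives $h(z)=\overline{h(\bar z)}$. On the real axis $h$ is then real and positive with $h^2=I$, so $h=I$. There $\Phi^*=\Phi\neq0$. Hence $df(\partial_y)=0$ and $df(\partial_x)\neq0$.

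Finally, the discriminant of $M(z)$ has degree $2k$, so $\Phi$ has a repeated eigenvalue at some point. Since $\Phi$ has a cyclic vector, it is not diagonalizable there. So $[\phi,\phi^*]\neq0$ at that point, and the map is not contained in a flat.
\end{proof}

\section{Further questions}\label{question}
The proof of Theorem \ref{main} uses the freedom to couple two Fuchsian factors weakly and to choose the sign $\varsigma$. The Hitchin section has no such freedom, since there the characteristic polynomial determines the Higgs bundle. The examples of Theorem \ref{plane} are reducible, which cannot happen in the Hitchin section of a closed surface. So the original conjecture of Dai and Li still stands.

\begin{que}
Can the harmonic map of a Hitchin representation of a closed surface be tangent to a flat?
\end{que}

For maximal representations, our reflection argument requires $n$ to be even, and the approximation requires large genus. Also, the differential of our maps has rank two at the point of decoupling.

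\begin{que}
Does Conjecture \ref{conj} fail for $Sp(2n,\R)$ for every $n\geq2$ and in every genus? Does it fail for minimal surfaces when $n=3$? Can the harmonic map of a maximal representation fail to be an immersion?
\end{que}

\end{document}
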